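\documentclass[reqno,10pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,mathtools,fullpage,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\de}{\partial}
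\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{A uniform proof of mirror symmetry for extended affine Weyl groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brini and van Gemst proved that the Dubrovin--Zhang Frobenius manifold of any
Dynkin type is a Frobenius submanifold of a Hurwitz space. We give a short proof
which treats all types at once and never expands the equation of the spectral
curve. In canonical coordinates the embedding is a diagonal map, and one residue
at a reflecting hyperplane matches the two metrics. The argument applies to every
non-zero dominant weight, so the mirror Frobenius manifold does not depend on the
weight. As an application we find the genus and the ramification profile of all
these spectral curves.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Frobenius manifold is a complex manifold whose tangent spaces are Frobenius
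algebras, varying according to the WDVV equations of topological field theory
\cite{Dub96}. Many semi-simple examples come from one of two sources. The first is
invariant theory: Dubrovin and Zhang \cite{DZ} attach to each irreducible root
system $\RR$ a Frobenius structure $\cM^{\rm DZ}_\RR$ on the orbit space of an
extended affine Weyl group. The second is the theory of branched covers: a Hurwitz
space of meromorphic functions $\lambda$ on curves becomes a Frobenius manifold
through residue formulas, with $\lambda$ as Landau--Ginzburg superpotential.

Mirror symmetry places the examples of the first kind inside those of the second.
This was shown for type $A$ in \cite{DZ} and for types $B$, $C$, $D$ in
\cite{DSZZ}. Brini \cite{Bri} proposed a general mirror, made of degenerate
relativistic Toda spectral curves, and worked out the case of $E_8$. Brini and van
Gemst \cite{BvG} then proved the mirror theorem for all $\RR$.

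Their construction is uniform, but their proof proceeds one type at a time. It
writes the exterior powers of a minimal representation as polynomials in the
fundamental characters, with $950077$ candidate monomials for $E_8$. It then
extracts flat coordinates from the resulting curve, solves the WDVV equations for
the structure constants, checks that these are polynomial, and appeals to the
uniqueness theorem of \cite{DZ}. We know of no other proof that covers all the
exceptional types. The proof given here uses none of these steps.

\subsection{Main results}

\subsubsection{The mirror theorem}

Let $H_{g,\sn}$ be the Hurwitz space of genus $g$ covers of $\bbP^1$ with
ramification profile $\sn$ over infinity, and let $\HH^\phi_{g,\sn}$ be the
Frobenius manifold defined on a covering of it by a primary differential $\phi$.
The Weyl orbit of a weight $\omega$ gives a family of plane curves
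$\cP_\omega(w;\lambda,\mu)=0$ parametrised by the points $w$ of
$\cM_\RR^{\rm DZ}$; see \eqref{eq:P}.

\begin{thm}[=Theorem~\ref{thm:mirror}]\label{thm:intro}
Let $\RR$ be an irreducible root system and $\omega$ any non-zero dominant weight.
The generic curves $\cP_\omega=0$ lie in a single Hurwitz space
$H_{g_\omega,\sn_\omega}$. With $\phi=\rd\log\mu$, they identify
$\cM^{\rm DZ}_\RR$ with a Frobenius submanifold of
$\HH^\phi_{g_\omega,\sn_\omega}$, which is affine-linear in flat coordinates.
\end{thm}

When $\omega$ is the highest weight of a non-trivial representation of minimal
dimension, this is the main theorem of \cite{BvG} (Theorems~1.1 and~3.5 there),
with the same curves and the same map. For other weights the statement was expected
in \cite{Bri,BvG}, and was checked in \cite[\S4.2]{BvG} for the adjoint
representation of $G_2$. Remark~\ref{rmk:scope} discusses the domain of the
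embedding.

The idea is as follows. The $\lambda$-line is the flow line of the unit vector field
through $w$. It crosses the discriminant when $\lambda$ is one of the canonical
coordinates $u_i$ of $w$. So the $u_i$ are the branch points of the spectral curve,
and the map to the Hurwitz space just repeats each $u_i$ several times. Such a map
respects the product, the unit and the Euler field. As for the metric
$\eta=\sum_i\eta_i\,\rd u_i^2$, lift the line to a path $x(\lambda)$ in the Cartan
subalgebra. The definition of the intersection form gives
\[
\big(x'(\lambda),x'(\lambda)\big)=\sum_i\frac{\eta_i}{\lambda-u_i}.
\]
Up to a constant, the left side is the sum of $(\phi/\rd\lambda)^2$ over the sheets
of the curve. Taking the residue at $u_i$ gives the Landau--Ginzburg formula for
$\eta_i$.

\subsubsection{Application: the topological type of the mirror}

The proof does not require the values of $g_\omega$ and $\sn_\omega$, but they can
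be read off from the root system.

\begin{thm}[=Proposition~\ref{prop:type}]
The pole orders of $\lambda$ are the cycle lengths, on the Weyl orbit of $\omega$,
of a Coxeter element of the Dynkin diagram with its marked node deleted. The genus
is given by \eqref{eq:genus}.
\end{thm}

For $E_7$ and $E_8$ the resulting genera differ from those tabulated in \cite{BvG};
see Remark~\ref{rmk:table}.

\subsection{Relation to earlier work}

We take from the literature the existence of the two Frobenius structures being
compared (Theorems~\ref{thm:DZ} and~\ref{thm:Hur}), and standard facts on canonical
coordinates and exponential invariants. Both existence theorems are also inputs of
\cite{BvG}. We use neither the uniqueness theorem of \cite{DZ} nor any result of
\cite{Bri,BvG}.

Several of the ideas have earlier sources. Dubrovin builds a local superpotential
for a semi-simple Frobenius manifold by inverting a flat coordinate of the
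intersection form along the unit direction \cite[App.~I]{Dub96},
\cite[Lecture~5]{Dub99}. The square-root behaviour in Lemma~\ref{lem:fold} is an
instance of his analysis, which is developed further in \cite{DNOPS,XZ,AL}. Closest
to our setting is Milanov's spectral curve for a simple singularity \cite{Mil}, a
Weyl group cover of the $\lambda$-line branched at the canonical coordinates.
Comparing the spectral curves of different weights through one Galois cover is
classical \cite{Don,MS}, and motivates the expectation of \cite{Bri}. Submanifolds
on which canonical coordinates coincide were studied by Strachan \cite{Str}. The
quadratic identity \eqref{eq:schur} is used in \cite{BvG} at the zeros of $\lambda$,
to compute the intersection form. Our contribution is to apply it at the critical
points of $\lambda$, and to show that the whole mirror theorem then follows.

\subsection{Organisation of the paper}

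Section~\ref{sec:DZ} describes the Dubrovin--Zhang side. Section~\ref{sec:LG}
describes the Hurwitz side and states the mirror theorem, which is proved in
Section~\ref{sec:MS}. Section~\ref{sec:app} contains the application and is not
needed for the proof.

\section{Dubrovin--Zhang Frobenius manifolds}\label{sec:DZ}

\subsection{Generalities on canonical coordinates}

Let $(M,\cdot,\eta,e,E)$ be a Frobenius manifold with flat metric $\eta$, flat unit
$e$ and Euler field $E$. Put $c(X,Y,Z)=\eta(X\cdot Y,Z)$, and let $\cU$ be the
operator of multiplication by $E$. Where $\cU$ is invertible, the intersection form
is $\gamma(X,Y)=\eta(\cU^{-1}X,Y)$. The dual forms on $T^*M$ are holomorphic
everywhere, and in any chart
\begin{equation}\label{eq:det}
\det\gamma^*=\det\cU\,\det\eta^*.
\end{equation}
The flow of $e$ preserves $\eta$ and the product, and $[e,E]=e$. Write $w-\lambda e$
for the image of $w\in M$ under this flow at time $-\lambda$. If tangent spaces are
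identified along the flow, then
\begin{equation}\label{eq:shift}
\cU_{w-\lambda e}=\cU_w-\lambda .
\end{equation}
Near a point where the eigenvalues $u_i$ of $\cU$ are distinct, they form a chart of
\emph{canonical coordinates} \cite[Lecture~3]{Dub96}, in which
\begin{equation}\label{eq:can}
\de_{u_i}\cdot\de_{u_j}=\delta_{ij}\de_{u_i},\qquad
e=\sum_i\de_{u_i},\qquad E=\sum_i u_i\de_{u_i},\qquad
\eta=\sum_i\eta_i\,\rd u_i^2,\quad \eta_i\neq0 .
\end{equation}
At such a point $w$, \eqref{eq:shift} gives
\begin{equation}\label{eq:gee}
\gamma_{w-\lambda e}(e,e)=\eta_w\big((\cU_w-\lambda)^{-1}e,e\big)
=\sum_i\frac{\eta_i(w)}{u_i(w)-\lambda}.
\end{equation}

\subsection{Orbit spaces of extended affine Weyl groups}

Let $\RR$ be a reduced irreducible root system of rank $l$, with Weyl group $\cW$,
simple roots $\alpha_j$, fundamental weights $\omega_j$ and coroot lattice
$\Lambda^\vee$. We write $\sigma_\alpha$ for the reflection in a root $\alpha$, and
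identify the Cartan subalgebra $\fh$ with its dual by the invariant form $(\,,)$ of
\cite{DZ}. Let $\cT=\fh/2\pi\ri\Lambda^\vee$, and let
$\chi=(\chi_1,\dots,\chi_l):\cT\to\bbC^l$ be given by the fundamental characters.

We use the following classical facts; see \cite[Ch.~VI, \S3]{Bou} and
\cite[(2.2)]{DZ}. The ring $\bbC[\cT]^\cW$ is freely generated by the $\chi_j$, and
also by the orbit sums $Y_j=\sum_{\nu\in\cW\omega_j}\re^{(\nu,x)}$. Thus $\chi$ is
the quotient map by $\cW$. Its Jacobian is a non-zero constant times the Weyl
denominator
\[
J(x)=\prod_{\alpha>0}2\sinh\frac{(\alpha,x)}2 ,
\]
which is anti-invariant and divides every anti-invariant element of $\bbC[\cT]$.
Define the polynomial $\Delta$ by $J^2=\Delta\circ\chi$. Then $\chi$ restricts to a
connected unramified Galois $\cW$-cover $\{J\ne0\}\to\{\Delta\neq0\}$.

Let $k$ be the marked node of \cite[Table~1]{DZ}. It is any node in type $A$, the
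trivalent node in types $D$ and $E$, and the long end of the multiple edge
otherwise. The numbers $d_j=(\omega_j,\omega_k)$ satisfy $0<d_j<d_k$ for $j\neq k$
\cite[Table~2]{DZ}. Put
\[
M=\bbC^l\times\bbC\ni w=(w_1,\dots,w_l;s),\qquad w_0=\re^{d_ks}.
\]
The map $(x,s)\mapsto(\chi(x);s)$ presents $M$ as the quotient of $\fh\oplus\bbC$ by
the affine Weyl group. The extended affine Weyl group has the further generator
$(x,s)\mapsto(x+2\pi\ri\omega_k,s-2\pi\ri)$, so $M$ is a cyclic covering of its
orbit space. We work on this covering, as \cite{DZ} do; their variables are
$x/2\pi\ri$ and $s/2\pi\ri$. The following theorem defines $\cM^{\rm DZ}_\RR$.

\begin{thm}[{\cite[\S2, Thm~2.1]{DZ}}]\label{thm:DZ}
There is a Frobenius structure $\cM^{\rm DZ}_\RR$ of charge one on the whole of $M$,
with a global chart of flat coordinates, such that:
\begin{enumerate}
\item $e=\de/\de y_k$ in the chart $(y_1,\dots,y_l,s)$, where $y_j=\re^{d_js}Y_j$;
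\item $E=d_k^{-1}\de/\de s$, the derivative being taken at fixed $x$;
\item $\gamma=-(\rd x,\rd x)+d_k\,\rd s^2$.
\end{enumerate}
\end{thm}

The difference $\chi_j-Y_j$ is a combination of monomials $\prod_iY_i^{n_i}$ with
$\sum_i n_i\omega_i$ strictly below $\omega_j$ in the dominance order. Pairing with
$\omega_k$ gives $\sum_i n_id_i\le d_j$. If $n_k\geq1$, this forces $j=k$ and
$\sum_i n_i\omega_i=\omega_k$, which is excluded. So $\chi_j-Y_j$ does not involve
$Y_k$, and in the coordinates $w_0,\dots,w_l$ we have
\begin{equation}\label{eq:eE}
e=w_0^{-1}\de_{w_k},\qquad E=w_0\de_{w_0}.
\end{equation}
In particular $w-\lambda e$ is obtained from $w$ by replacing $w_k$ with
$w_k-\lambda/w_0$. We use the same symbol for its projection to $\bbC^l$.

\section{Landau--Ginzburg superpotentials from Weyl orbits}\label{sec:LG}

\subsection{Frobenius structures on Hurwitz spaces}

Let $\sn=(n_0,\dots,n_m)$. A point of $H_{g,\sn}$ is a connected compact Riemann
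surface $C$ of genus $g$ with a meromorphic function $\lambda$ whose poles have
orders $n_0+1,\dots,n_m+1$. Consider the open set where all zeros $p$ of $\rd\lambda$
are simple. We call these zeros the critical points, and we allow the critical values
$v_p=\lambda(p)$ to coincide. Near each $p$, the map $\lambda$ is a double cover of a
disc. Moving the branch points of these double covers independently, and leaving the
rest of the cover unchanged, gives the standard chart $(v_p)$.

A \emph{marking} consists of a labelling of the poles, a local root
$\lambda^{1/(n_j+1)}$ at each of them, and a symplectic basis of cycles $a_r,b_r$
avoiding them. Marked covers form a manifold with the same charts. Fix constants
$\rho_0,\dots,\rho_m$, not all zero, with sum zero. The \emph{primary differential of
the third kind} $\phi$ is the differential on $C$ which has at most a simple pole of
residue $\rho_j$ at the $j$th pole of $\lambda$, no other poles, and vanishing
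$a$-periods. Take a component of the set of marked covers on which $\phi$ vanishes at
no critical point, and let $\HH^\phi_{g,\sn}$ be its universal cover.

\begin{thm}[{\cite[Thm~5.1]{Dub96}}]\label{thm:Hur}
For any $\cN\in\bbC^*$, the formulas
\begin{equation}\label{eq:hur}
\de_{v_p}\cdot\de_{v_q}=\delta_{pq}\de_{v_p},\quad
e=\sum_p\de_{v_p},\quad E=\sum_p v_p\de_{v_p},\quad
\eta=\sum_p h_p\,\rd v_p^2,\quad h_p=\cN\Res_p\frac{\phi^2}{\rd\lambda}
\end{equation}
define a Frobenius structure of charge one on $\HH^\phi_{g,\sn}$.
\end{thm}

It is enough to know this where the $v_p$ are distinct. The $h_p$ are holomorphic
and non-zero on all of $\HH^\phi_{g,\sn}$, so the axioms hold elsewhere by
continuity.

Near $p$ write $\phi=\rd\log\mu$. Since $\phi(p)\ne0$, the function $\mu$ is a local
coordinate on $C$. For a tangent vector $X$, let $\delta_X\lambda$ be the derivative
of $\lambda$ along $X$ at fixed $\mu$. It is holomorphic near $p$, and its value at
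$p$ is $X(v_p)$ because $\rd\lambda(p)=0$. Hence \eqref{eq:hur} gives the
Landau--Ginzburg formulas
\begin{equation}\label{eq:LG}
\begin{gathered}
\eta(X,Y)=\cN\sum_p\Res_p\frac{\delta_X\lambda\,\delta_Y\lambda}{\rd\lambda}\phi^2,
\qquad
c(X,Y,Z)=\cN\sum_p\Res_p
\frac{\delta_X\lambda\,\delta_Y\lambda\,\delta_Z\lambda}{\rd\lambda}\phi^2,\\
\gamma(X,Y)=\cN\sum_p\Res_p
\frac{\delta_X\lambda\,\delta_Y\lambda}{\lambda\,\rd\lambda}\phi^2,
\end{gathered}
\end{equation}
the last one where no $v_p$ is zero. These are the formulas used in \cite{BvG}, whose
normalising constant is $-\cN$.

\subsection{Spectral curves}

Let $\omega\neq0$ be a dominant weight. Since $\cW$ acts irreducibly on $\fh$, every
invariant quadratic form is a multiple of $(\,,)$. Taking traces, we get
\begin{equation}\label{eq:schur}
\sum_{\nu\in\cW\omega}(\nu,x)^2=I_\omega\,(x,x),\qquad
I_\omega=\frac{|\cW\omega|\,(\omega,\omega)}{l}.
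\end{equation}
Define the polynomial $\cQ_\omega$, and from it $\cP_\omega$, by
\begin{equation}\label{eq:P}
\cQ_\omega(\chi(x);\mu)=\prod_{\nu\in\cW\omega}\big(\re^{(\nu,x)}-\mu\big),\qquad
\cP_\omega(w;\lambda,\mu)=\cQ_\omega(w-\lambda e;\mu).
\end{equation}
The non-zero weights of a minimal representation form a single orbit, so in that
case $\cP_\omega$ is the shifted reduced characteristic polynomial of
\cite[\S3.2]{BvG}. The same definition for general $\omega$ appears in
\cite[\S2]{BvG26}. Let $C_w$ be the normalisation of the projective closure of
$\{\cP_\omega(w;\lambda,\mu)=0\}$, and put
\[
M^\circ=\{w\in M:\ \lambda\mapsto\Delta(w-\lambda e)\text{ has no multiple root}\}.
\]

\begin{thm}[Mirror symmetry]\label{thm:mirror}
Let $\omega$ be a non-zero dominant weight of $\RR$, and set $\cN=1/I_\omega$.
\begin{enumerate}
\item The set $M^\circ$ is open, dense and connected. For $w\in M^\circ$, the pair
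$(C_w,\lambda)$ lies in a Hurwitz space $H_{g_\omega,\sn_\omega}$ independent of $w$,
and has simple critical points. For a suitable marking, $\phi=\rd\log\mu$ is a
primary differential of the third kind, and it vanishes at no critical point.
\item On any simply connected domain $V\subset M^\circ$, the map
$w\mapsto(C_w,\lambda)$ lifts to an embedding
$\iota_\omega:V\hookrightarrow\HH^\phi_{g_\omega,\sn_\omega}$. It is an isomorphism
of $\cM^{\rm DZ}_\RR|_V$ onto a Frobenius submanifold: it preserves the metric, the
product, the unit and the Euler field. It is affine-linear in flat coordinates.
\item Applied to the family $(C_w,\lambda,\mu)$ over $M^\circ$, the formulas
\eqref{eq:LG} give the tensors $\eta$, $c$, $\gamma$ of $\cM^{\rm DZ}_\RR$. They
therefore define a semi-simple conformal Frobenius manifold $\cM^{\rm LG}_\omega$,
which extends over all of $M$ and has unit and Euler field \eqref{eq:eE}. The
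substitution $w_j=\chi_j(x)$, $w_0=\re^{d_ks}$ gives
$\cM^{\rm LG}_\omega\simeq\cM^{\rm DZ}_\RR$.
\end{enumerate}
\end{thm}

\begin{rmk}\label{rmk:scope}
In (2) we pass to generic $w$ and to a covering of the Hurwitz space. Both steps are
implicit in \cite{BvG}, where the identification is made by a local analytic
isomorphism, and neither can be omitted. For $\RR=B_l$ and $\omega=\omega_1$, the
polynomial $\cP_\omega$ is even in $w_l$, and it acquires the factor $(\mu+1)^2$ at
$w_l=0$. So the map to $H_{g_\omega,\sn_\omega}$ itself is neither injective nor
everywhere defined. On the other hand, nothing is lost by working on $M^\circ$.
Wherever $\iota_\omega$ and the ambient Frobenius structure extend holomorphically,
the identities in (2) persist by continuity, and $\iota_\omega$ remains an immersion
because $\eta$ is non-degenerate.
\end{rmk}

\section{Mirror symmetry}\label{sec:MS}

We study the solutions $x(\lambda)$ of
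\begin{equation}\label{eq:lift}
\chi(x)=w-\lambda e .
\end{equation}
For any one of them, the roots of $\cP_\omega$ are $\mu=\re^{(\nu,x(\lambda))}$ with
$\nu\in\cW\omega$. Three lemmas describe where $x(\lambda)$ branches, how it
branches, and what its monodromy group is.

\begin{lem}\label{lem:disc}
Up to a constant factor, $\Delta$ is monic of degree $l+1$ in $w_k$. The set
$M^\circ$ is open, dense and connected. On it, the roots of $\Delta(w-\lambda e)$ are
the canonical coordinates $u_1,\dots,u_{l+1}$ of $\cM^{\rm DZ}_\RR$.
\end{lem}

\begin{proof}
The form $\gamma$ is constant in $(x,s)$. So in the chart $(w_1,\dots,w_l,s)$ the
determinant $\det\gamma^*$ is a non-zero constant times $J^2=\Delta$. By
\eqref{eq:det}, $\det\cU$ is $\Delta$ times a nowhere vanishing function. By
\eqref{eq:shift}, the polynomials $\Delta(w-\lambda e)$ and $\det(\cU_w-\lambda)$
then have the same roots with the same multiplicities. Thus the first has degree
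exactly $l+1$ for every $w$. The leading coefficient of $\Delta$ in $w_k$ is
therefore a polynomial without zeros, that is, a constant.

Next, $\Delta$ is square-free. If $F^2$ divides $\Delta$, then $J=(F\circ\chi)A$ in
the factorial ring $\bbC[\cT]$, with $A$ anti-invariant. As $J$ divides $A$, the
function $F\circ\chi$ has no zeros, so $F$ is constant. Hence the discriminant of
$\Delta$ with respect to $w_k$ is a non-zero polynomial, and $M^\circ$ is the
complement of its zero set.
\end{proof}

\begin{lem}\label{lem:fold}
Let $w\in M^\circ$, let $x_0\in\fh$ solve \eqref{eq:lift} at $\lambda=u_i$, and put
$\lambda=u_i+\zeta^2$. The solutions of \eqref{eq:lift} near $x_0$ are $x(\pm\zeta)$,
for a function $x(\zeta)$ holomorphic in $\zeta$ and $w$. There is a root $\alpha$
such that $x(-\zeta)=\sigma_\alpha x(\zeta)$ in $\cT$, and
\begin{equation}\label{eq:fold}
x(\zeta)=x_0+a\,\zeta\,\alpha+O(\zeta^2),\qquad a^2=\frac{4\eta_i}{(\alpha,\alpha)}.
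\end{equation}
\end{lem}

\begin{proof}
Since $u_i$ is a simple root, $\Delta$ and the $w_j$ with $1\le j\le l$, $j\ne k$,
are coordinates near $\chi(x_0)$. In these coordinates $\chi$ is the map
$(J^2,(\chi_j)_{j\neq k})$. Its Jacobian is a unit times $J$. It is also $2J$ times
the Jacobian of $(J,(\chi_j)_{j\ne k})$. Hence $(J,(\chi_j)_{j\neq k})$ is a chart at
$x_0$. In this chart, \eqref{eq:lift} says that $\chi_j=w_j$ for $j\neq k$ and
$J^2=\zeta^2f(\lambda,w)^2$, with $f$ holomorphic and non-zero. We let $x(\zeta)$ be
the solution with $J=\zeta f$.

As $J$ vanishes to first order at $x_0$, exactly one positive root $\alpha$ has
$(\alpha,x_0)\in2\pi\ri\bbZ$. The reflection in the hyperplane $(\alpha,x-x_0)=0$
induces $\sigma_\alpha$ on $\cT$. It fixes the $\chi_j$ and changes the sign of $J$,
so it sends $x(\zeta)$ to $x(-\zeta)$. It follows that $\de_\zeta x(0)=a\alpha$ for
some $a\in\bbC$.

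The path $\lambda\mapsto w-\lambda e$ has velocity $-e$, and $s$ is constant along
it. So Theorem~\ref{thm:DZ}(3) and \eqref{eq:gee} give
\[
\Big(\frac{\rd x}{\rd\lambda},\frac{\rd x}{\rd\lambda}\Big)
=-\gamma_{w-\lambda e}(e,e)=\sum_j\frac{\eta_j}{\lambda-u_j}.
\]
Here $\rd x/\rd\lambda=a\alpha/(2\zeta)+O(1)$. Comparing the coefficients of
$\zeta^{-2}$ gives $a^2(\alpha,\alpha)/4=\eta_i$.
\end{proof}

\begin{lem}\label{lem:conn}
For $w\in M^\circ$, the monodromy group of $x(\lambda)\in\cT$ over
$\bbC\setminus\{u_1,\dots,u_{l+1}\}$ is $\cW$. Over this set, $C_w$ is a connected
unramified cover whose sheets $\mu=\re^{(\nu,x(\lambda))}$ are in bijection with the
weights $\nu\in\cW\omega$.
\end{lem}

\begin{proof}
We use the usual Zariski--van Kampen argument. Let $Z=\{\Delta\ne0\}\subset\bbC^l$,
and project it to $\bbC^{l-1}$ by forgetting $w_k$. Since $\Delta$ is monic, its
roots in $w_k$ are bounded in modulus by a continuous function $R$ on $\bbC^{l-1}$.
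So $w_k=R+1$ is a continuous section of the projection.

Let $Z'\subset Z$ be the part lying over the points where these roots are distinct.
It is a fibre bundle, and our punctured line is one of its fibres. Thus $\pi_1(Z')$
is generated by loops in that fibre and loops in the section. The latter are
contractible in $Z$, because the section is defined on all of $\bbC^{l-1}$. Moreover
$\pi_1(Z')\to\pi_1(Z)$ is onto, as $Z\setminus Z'$ is a proper subvariety. So the
fundamental group of the punctured line maps onto $\pi_1(Z)$, and hence onto $\cW$.

Suppose that $\nu\ne\nu'$ give the same germ $\re^{(\nu,x(\lambda))}$. Then
$(\nu-\nu',\rd x/\rd\lambda)=0$. By analytic continuation $\rd x/\rd\lambda$ is
orthogonal to the whole orbit of $\nu-\nu'$, which spans $\fh$. So $x$ is constant,
contradicting \eqref{eq:lift}. The germs are therefore distinct, and the monodromy
permutes them transitively.
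\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mirror}]
The claim about $M^\circ$ is in Lemma~\ref{lem:disc}. Let $w\in M^\circ$ and
$\phi=\rd\log\mu$.

\emph{Step 1: critical points.} By Lemma~\ref{lem:conn}, $C_w$ is connected and all
its critical points lie over the $u_i$. By Lemma~\ref{lem:fold}, the local monodromy
at $u_i$ acts on the sheets by $\nu\mapsto\sigma_\alpha\nu$. So the critical points
$p$ over $u_i$ are simple, and they correspond to the pairs
$\{\nu,\sigma_\alpha\nu\}\subset\cW\omega$ with $(\nu,\alpha)\neq0$. For such a
point write $i(p)=i$. The function $\zeta$ is a coordinate at $p$, with
$\rd\lambda=2\zeta\,\rd\zeta$ and $\phi=\big(a(\nu,\alpha)+O(\zeta)\big)\rd\zeta$. By
\eqref{eq:fold},
\begin{equation}\label{eq:key}
\frac1{I_\omega}\Res_p\frac{\phi^2}{\rd\lambda}=m_p\,\eta_{i(p)},\qquad
m_p=\frac{2(\nu,\alpha)^2}{I_\omega\,(\alpha,\alpha)} .
\end{equation}
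The numbers $m_p$ are positive and locally constant in $w$. In particular
$\phi(p)\ne0$. Each pair contains two weights with the same value of
$(\nu,\alpha)^2$, so \eqref{eq:schur} gives
\begin{equation}\label{eq:sum}
\sum_{p:\ i(p)=i}m_p=1\qquad\text{for every }i.
\end{equation}

\emph{Step 2: the primary differential.} As a polynomial in $\mu$, $\cP_\omega$ has
leading coefficient $\pm1$ and constant term $1$. So the zeros and poles of $\mu$ are
among the poles of $\lambda$. Hence $\phi$ has at most simple poles there, with
integer residues, and has no other poles. The residues are not all zero, because
$\mu$ is not constant.

If $C_w$ has positive genus, choose a disc in $C_w$ containing the poles of $\lambda$.
Integrating $\phi/2\pi\ri$ over cycles outside the disc gives a homomorphism
$H_1(C_w,\bbZ)\to\bbZ$. By unimodularity, it is an integer multiple of the
intersection pairing with some primitive class $a_1$. Complete $a_1$ to a symplectic
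basis, represented outside the disc. Then all $a$-periods of $\phi$ vanish, so $\phi$
is primary of the third kind.

\emph{Step 3: the embedding.} Choose disjoint discs around the $u_i$, and let $w$ vary
in a small ball. Outside the discs the covers $C_w$ form an unramified, hence trivial,
family. Over the $i$th disc they consist of trivial sheets and of double covers
branched at $u_i(w)$, by Lemma~\ref{lem:fold}. So the genus and the pole orders are
locally constant, and hence constant on $M^\circ$. This proves (1).

The same description shows that, in the standard chart, $w\mapsto(C_w,\lambda)$ is the
diagonal map
\begin{equation}\label{eq:diag}
v_p=u_{i(p)}.
\end{equation}
Transport the marking of Step~2 over $V$. The residues and periods of $\rd\log\mu$
vary continuously in discrete sets, so they are constant. Thus $\rd\log\mu$ is the
primary differential at every point of $V$, and we obtain a lift
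$\iota_\omega:V\to\HH^\phi_{g_\omega,\sn_\omega}$.

By \eqref{eq:diag}, the differential of $\iota_\omega$ sends $\de_{u_i}$ to
$X_i=\sum_{i(p)=i}\de_{v_p}$. This sum is non-empty by \eqref{eq:sum}, so
$\iota_\omega$ is an immersion. Comparing \eqref{eq:can} with \eqref{eq:hur}, we see
that it preserves the product, the unit and the Euler field. By \eqref{eq:key} and
\eqref{eq:sum} it also preserves the metric:
\[
\iota_\omega^*\sum_p h_p\,\rd v_p^2
=\sum_i\Big(\sum_{i(p)=i}m_p\Big)\eta_i\,\rd u_i^2=\sum_i\eta_i\,\rd u_i^2 .
\]
It therefore pulls back the tensors \eqref{eq:LG} to the tensors $\eta$, $c$, $\gamma$
of $\cM^{\rm DZ}_\RR$. Together with Theorem~\ref{thm:DZ} and \eqref{eq:eE}, this
proves (3).

\emph{Step 4: linearity.} Let $\nabla$ be the Levi-Civita connection of
$\HH^\phi_{g_\omega,\sn_\omega}$. Its unit is flat, so the form
$\eta(e,\cdot)=\sum_ph_p\,\rd v_p$ is closed: $\de_{v_p}h_q=\de_{v_q}h_p$. For vector
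fields $X,Y$ with constant components $X^p,Y^p$ in the chart $(v_p)$, Koszul's formula
then reads
\[
2(\nabla_XY)^p=\big(Y^pX+X^pY-X\cdot Y\big)(\log h_p).
\]
Take $X=X_i$ and $Y=X_j$, and restrict to the diagonal \eqref{eq:diag}. The vector
field in brackets is tangent to the diagonal and depends on $p$ only through $i(p)$.
Along the diagonal, $\log h_p$ differs from $\log\eta_{i(p)}$ by a constant, by
\eqref{eq:key}. So $(\nabla_XY)^p$ depends only on $i(p)$, which means that
$\nabla_XY$ is tangent to the diagonal.

Thus $\iota_\omega$ is a totally geodesic isometric immersion of flat manifolds. Let
$t$ be the global flat chart of $M$. Let $\tau$ be flat coordinates on
$\HH^\phi_{g_\omega,\sn_\omega}$, which are single-valued because this space is simply
connected. Then $\tau\circ\iota_\omega=At+b$ on $V$, with $A$ and $b$ constant and $A$
injective. In particular $\iota_\omega$ is an embedding. This proves (2).
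\end{proof}

\begin{example}[$\RR=A_1$]
We check the normalisations. Here $d_1=\frac12$, $I_{\omega_1}=1$ and
$\lambda=w_0(w_1-\mu-\mu^{-1})$. The critical points $\mu=\pm1$ have critical values
$u_\pm=w_0(w_1\mp2)$ and residues $h_\pm=\mp1/(2w_0)$. Put $x=x_1\alpha_1$, so that
$w_1=2\cosh x_1$. Then
\[
\sum_\pm h_\pm\frac{\rd u_\pm^2}{u_\pm}=-2\,\rd x_1^2+2(\rd\log w_0)^2
=-(\rd x,\rd x)+\tfrac12\rd s^2,
\]
which is the intersection form of Theorem~\ref{thm:DZ}.
\end{example}

\begin{rmk}[Non-minimal representations]
The characteristic polynomial of a group element in any finite-dimensional
representation is a product of powers of $1-\mu$ and of polynomials $\cQ_\omega$. By
Theorem~\ref{thm:mirror}, every component of its generic spectral curve other than
$\mu=1$ is a mirror of the same Frobenius manifold $\cM^{\rm DZ}_\RR$.
\end{rmk}

\section{Application: genus and ramification profile}\label{sec:app}

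Let $\cW_k\subset\cW$ be generated by the simple reflections other than
$\sigma_{\alpha_k}$. For a root $\alpha$, let $N_\alpha$ be the number of
$\nu\in\cW\omega$ with $(\nu,\alpha)\ne0$. It depends only on the length of $\alpha$.

\begin{prop}\label{prop:type}
For $w\in M^\circ$, the pole orders of $\lambda$ on $C_w$ are the lengths of the
cycles of a Coxeter element of $\cW_k$ acting on $\cW\omega$. Let $\ell_\omega$ be the
number of these cycles, and let $D_\omega=\dim H_{g_\omega,\sn_\omega}$ be the number
of critical points. Then
\begin{equation}\label{eq:genus}
D_\omega=\frac1{2d_k}\sum_{\alpha>0}(\alpha,\omega_k)\,N_\alpha,\qquad
2g_\omega-2=D_\omega-|\cW\omega|-\ell_\omega .
\end{equation}
\end{prop}

\begin{proof}
The root $\alpha_k$ is long. Deleting it leaves diagrams of type $A$, each joined to
$\alpha_k$ at an end node. So the image of $\omega_k^\perp$ in $\cT$ is the diagonal
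torus of a product of groups $\mathrm{SL}_r$. The vector $\omega_k/d_k-\alpha_k^\vee$
lies in $\omega_k^\perp$. It pairs to $1$ with the neighbours of $\alpha_k$, and to
$0$ with the other $\alpha_j$, $j\ne k$. Hence $2\pi\ri\omega_k/d_k\in\cT$ is, in each
factor $\mathrm{SL}_r$, a scalar matrix given by a primitive $r$th root of unity.
Choose $\xi_0\in\omega_k^\perp$ whose eigenvalues in each factor are all the $r$th
roots of $(-1)^{r-1}$. The scalar permutes them cyclically, so
\begin{equation}\label{eq:cox}
\xi_0+2\pi\ri\,\omega_k/d_k=\mathsf{c}\,\xi_0\quad\text{in }\cT,
\end{equation}
where $\mathsf c$ is a Coxeter element of $\cW_k$.

As $\operatorname{Re}z\to+\infty$, the function $\re^{-d_jz}Y_j(\xi+z\omega_k)$ tends,
locally uniformly in $\xi$, to $Y_j^0(\xi)=\sum_{\nu\in\cW_k\omega_j}\re^{(\nu,\xi)}$
\cite[Lemma~1.2, Cor.~1.2]{DZ}. We have $Y^0_k=\re^{(\omega_k,\xi)}$. On
$\omega_k^\perp$, the other $Y_j^0$ are the elementary symmetric functions of the
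eigenvalues in the factors $\mathrm{SL}_r$. So $Y_j^0(\xi_0)=\delta_{jk}$, and the
$Y^0_j$ form a chart at $\xi_0$, because the eigenvalues in each factor are distinct.

On the line $w-\lambda e$, the $Y_j$ with $j\neq k$ are constant and $Y_k$ is an affine
coordinate. Put $Y_k=\re^{d_kz}$ and divide the $j$th equation of the line by
$\re^{d_jz}$. By the inverse function theorem, for large $\operatorname{Re}z$ there is
a unique solution $x(z)=\xi(z)+z\omega_k$ of \eqref{eq:lift} with $\xi(z)$ near
$\xi_0$, and $\xi(z)\to\xi_0$. A loop around $\lambda=\infty$ replaces $z$ with
$z'=z+2\pi\ri/d_k$. By \eqref{eq:cox}, the point $\mathsf c^{-1}x(z')-z\omega_k$ is
near $\xi_0$ in $\cT$. Uniqueness gives $x(z')=\mathsf c\,x(z)$ in $\cT$. With
Lemma~\ref{lem:conn}, this proves the claim about the poles.

Now fix a root length. The product of $4\sinh^2((\alpha,x)/2)$ over the positive roots
of that length is $\cW$-invariant, so it restricts to a polynomial in $\lambda$. By
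Lemma~\ref{lem:fold} its zeros are simple, and they are the $u_i$ whose root $\alpha$
has that length. Along $x(z)$ it is asymptotic to a constant times
$\exp\big(z\sum(\alpha,\omega_k)\big)$, the sum being over the same roots. The constant
is non-zero because $\xi_0$ has distinct eigenvalues in each factor. So the polynomial
has degree $\sum(\alpha,\omega_k)/d_k$. Each of its zeros carries $N_\alpha/2$ critical
points, which gives $D_\omega$. The genus follows from the Riemann--Hurwitz formula.
\end{proof}

For the minimal representations of the classical types, \eqref{eq:genus} gives
$g_\omega=0$. The exceptional types are listed in Table~\ref{tab:type}.

\begin{table}[h]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|}
\hline
$\RR$ & $|\cW\omega|$ & pole orders & $D_\omega$ & $g_\omega$\\
\hline\hline
$E_6$ & $27$ & $6^2,\,3^5$ & $42$ & $5$\\ \hline
$E_7$ & $56$ & $12^2,\,6^2,\,4^4,\,2^2$ & $96$ & $16$\\ \hline
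$E_8$ & $240$ & $30^2,\,15^6,\,10^4,\,6^2,\,5^6,\,3^2,\,2$ & $513$ & $126$\\ \hline
$F_4$ & $24$ & $6^2,\,3^4$ & $36$ & $4$\\ \hline
$G_2$ & $6$ & $2^3$ & $7$ & $0$\\ \hline
\end{tabular}
\medskip
\caption{Hurwitz spaces for the minimal representations of the exceptional types.
Exponents denote multiplicities.}
\label{tab:type}
\end{table}

\begin{rmk}\label{rmk:table}
The rows $E_6$, $F_4$ and $G_2$ agree with \cite[Table~3]{BvG}, and so do the pole
orders for $E_7$. For $E_7$ and $E_8$, that table gives genera $33$ and $128$ and
dimensions $130$ and $518$. For $E_8$ it also has two simple poles in place of our
double pole. Those dimensions are incompatible with Step~1 above: in the simply-laced
case each of the $l+1$ branch points carries the same number of critical points, so
$l+1$ divides $D_\omega$. The discrepancy does not affect the statement of the mirror
theorem, in which $g_\omega$ and $\sn_\omega$ are defined by the normalised curve.
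\end{rmk}

\end{document}
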